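# Berry–Esseen Theorems for Persistent Betti Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tada recently proved a central limit theorem, without a rate, for persistent Betti numbers of chain complexes built functorially from a Poisson point process on $\mathbb R^d$. We obtain sharp rates for functors of finite range, a class containing all of his examples. In a window of volume $n$, the error of normal approximation, averaged over any compact interval of positive intensities, has exact order $n^{-1/2}$. The upper bound also holds in total variation against a discretized normal law and in the local limit theorem. For almost every fixed intensity, the Kolmogorov distance to the limiting normal law is at most $n^{-1/\max(d,2)+o(1)}$, and this exponent is optimal. A polynomial rate holds outside a set of intensities of Hausdorff dimension zero, and the local limit theorem holds at every intensity. No percolation assumption is made. The results apply to Čech, Vietoris–Rips, $\ell_p$-Vietoris–Rips and magnitude homology.

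## 1. Introduction

Persistent Betti numbers are among the basic statistics of a random point cloud. For Poisson input, asymptotic normality was proved for ordinary Betti numbers in [YSA17] and for persistent ones in [HST18]. Multivariate and Gibbs versions appear in [KP25, HOS25]. Tada [Tad26] extended the theorem to a class of functors that includes relative theories such as magnitude homology. These results rest on stabilization in the sense of Penrose and Yukich [PY01] and give no error bound.

General error bounds for Poisson functionals are available [LPS16, LPY22, SBP22, TY26]. To apply them, one needs quantitative information on how the effect of an added point depends on distant points. Percolation theory supplies this for minimal spanning trees [CS17] and for the number of components of the Boolean model [LPY22]. For persistent Betti numbers of general degree, we know of no such estimate, and no rate of convergence, beyond the subcritical regime.

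Our aim is to obtain sharp rates from chain-level information alone.

Let $\mathcal F(\mathbb R^d)$ be the poset of finite subsets of $\mathbb R^d$. Fix $q\in\mathbb N$, real numbers $r\le s$, and a functor
$$\mathcal A\colon\mathcal F(\mathbb R^d)\to\mathrm{Fun}(\mathbb R,\mathsf{Ch}_{\ge0}(\mathsf{vect}_k)).$$
We study
$$\beta(F)=\beta_q^{r,s}(F):=\operatorname{rank}\big(H_q(\mathcal A(F)(r))\to H_q(\mathcal A(F)(s))\big).$$
Following [Tad26], call $\mathcal A(F)(t)\to\mathcal A(F\cup\{0\})(t)$ an *add one map*. The functor is *admissible at $r$ and $s$* if the following hold.

1. $\mathcal A(F+x)\cong\mathcal A(F)$ for all $F$ and $x$.
2. For each locally finite $P$, each degree and $t\in\{r,s\}$, there is a finite $F_0\subseteq P$ such that all inclusions of finite sets $F_0\subseteq F\subseteq F'\subseteq P$ induce isomorphisms on the kernel and cokernel of the add one map.
3. In each degree and at each parameter, the dimensions of this kernel and cokernel are bounded by a polynomial in the number of points of $F$ in a fixed ball about $0$.

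We say that $\mathcal A$ has *finite range* if, roughly, $\mathcal A(\emptyset)=0$ and one can take $F_0=P\cap B_0(R)$ for a fixed $R$ (Definition 3.1). Every example in [Tad26] has this property. We assume throughout that the three ranks $h_1,h_2,h_3$ of Section 2 are measurable functions of $F$.

An integer $j$ is an *essential value* if, for some $l$, the set of $(x_1,\dots,x_l)$ with $\beta(\{x_1,\dots,x_l\})=j$ has positive Lebesgue measure. We call $\beta$ *nontrivial* if it has a nonzero essential value, and then write $\nu$ for the greatest common divisor of its essential values. In the trivial case $\beta$ vanishes almost surely on Poisson input.

Let $\mathcal P=\mathcal P_\lambda$ be a homogeneous Poisson process of intensity $\lambda$. For real $n>0$, let $\Lambda_n=[-n^{1/d}/2,n^{1/d}/2)^d$. Let $X_n=\beta(\mathcal P\cap\Lambda_n)$ have mean $\mu_n$ and variance $v_n$. With $d_K$ the Kolmogorov distance, put
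$$\mathsf K_n(\lambda)=d_K\Big(\frac{X_n-\mu_n}{\sqrt{v_n}},\mathcal N(0,1)\Big),\qquad e_n(j)=\mathbb P(X_n=j)-\frac{\nu\, e^{-(j-\mu_n)^2/2v_n}}{\sqrt{2\pi v_n}},$$
$$\mathcal E_n(\lambda)=\mathsf K_n(\lambda)+\sum_{j\in\nu\mathbb Z}|e_n(j)|+\sqrt n\sup_{j\in\nu\mathbb Z}|e_n(j)|.$$
Thus $\mathcal E_n$ combines the Kolmogorov, total variation and local errors.

**Theorem 1.1.** *Let $\mathcal A$ be admissible at $r$ and $s$ and of finite range, and let $\beta$ be nontrivial. For $0<a<b<\infty$ there are $c,C,n_0>0$ with the following properties.*

1. *For all $n\ge n_0$,*
$$\frac c{\sqrt n}\le\int_a^b\mathsf K_n(\lambda)\,d\lambda\le\int_a^b\mathcal E_n(\lambda)\,d\lambda\le\frac C{\sqrt n}.$$
2. *For every $\lambda\in[a,b]$, the ratio $v_n/n$ has a limit $\sigma^2(\lambda)\ge c$, and*
$$\sum_{j:\,2^j\ge n_0}\ \sup_{2^j\le n\le2^{j+1}}\mathcal E_n(\lambda)^2\le C.$$

For these functors, part (2) at $\lambda=1$ strengthens [Tad26, Theorem 1.1] to a total variation and local limit theorem with positive variance. Positivity was already known for the Čech filtration; see [HOS25, Corollary 6]. The next theorem gives rates at a fixed intensity.

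**Theorem 1.2.** *Under the same hypotheses, let $d_*=\max(d,2)$ and $0<\gamma<1$. The set of $\lambda>0$ for which*
$$\mathcal E_n(\lambda)+\Big|\frac{v_n}n-\sigma^2(\lambda)\Big|+d_K\Big(\frac{X_n-\mu_n}{\sqrt n},\mathcal N(0,\sigma^2(\lambda))\Big)=O(n^{-\gamma/d_*})\tag{1.1}$$
*fails has Hausdorff dimension at most $\gamma$.*

Letting $\gamma\uparrow1$ gives the rate $n^{-1/d_*+o(1)}$ for almost every $\lambda$. Letting $\gamma\downarrow0$ gives a polynomial rate outside a set of dimension zero. We add three comments on scope.

- The exponent $1/d_*$ cannot be increased (Proposition 6.4).
- For the usual filtrations, scaling gives (1.1) at unit intensity for almost every radius (Corollary 6.3). We do not prove a polynomial rate at every prescribed parameter, and we do not treat Gibbs processes.
- For admissible functors without finite range, Theorem A.1 gives a weaker explicit bound in terms of the chain-level stabilization radius.

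The proof writes $\beta$ as a signed sum of three ranks, each submodular with respect to distant points. Second differences of these ranks have a sign, so their total expected size is a derivative in $\lambda$ and can be integrated. We then prove a normal approximation bound that needs only this first-moment information.

Several ingredients have precedents. The mapping cone and the kernel–cokernel viewpoint come from [Tad26]. Monotonicity of add one costs is used qualitatively in the stabilization proofs of [YSA17, HST18]. The differential equation for the characteristic function is Tikhomirov's method [Tik80]. Extracting independent summands to prove local limit theorems follows Penrose and Peres [PP11]. Averaging a parameter to control pair interactions is in the spirit of the pinning lemmas of [Mon08, CEGHR23].

**Notation.** We write $k$ for a field, $B_x(R)$ for the closed ball, $|A|$ for Lebesgue measure, and $F^x=F\cup\{x\}$, $F^{xy}=F\cup\{x,y\}$. For a functional $G$, put $D_xG(F)=G(F^x)-G(F)$ and $D^2_{x,y}=D_xD_y$. Constants $c,C>0$ may change from line to line. They depend only on $\mathcal A,q,r,s,d,a,b$ and are uniform for $\lambda\in I:=[a/2,2b]$. We always take $n$ sufficiently large.

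## 2. Algebraic preliminaries

Write $K^t(F)=\mathcal A(F)(t)$, and let $\iota\colon K^r\to K^s$ be the structure map. We call the functors $K^r_{q-1},K^r_q,K^s_q,K^s_{q+1}$ the *relevant chain groups*. Consider the natural transformations
$$\phi_1\colon K^s_{q+1}\oplus K^r_q\to K^s_q\oplus K^r_{q-1},\quad(y,x)\mapsto(\partial y+\iota x,-\partial x),$$
$$\phi_2=\partial\colon K^r_q\to K^r_{q-1},\qquad\phi_3=\partial\colon K^s_{q+1}\to K^s_q.$$
The first is a differential of the mapping cone of $\iota$. Set $h_i(F)=\operatorname{rank}\phi_i(F)$ and $h=h_1+h_2+h_3$.

**Lemma 2.1.** *We have $\beta=h_1-h_2-h_3$.*

*Proof.* The second projection maps $\operatorname{Im}\phi_1$ onto $\operatorname{Im}\phi_2$ with kernel $\operatorname{Im}\phi_3+\iota(\operatorname{Ker}\phi_2)$. The quotient of this kernel by $\operatorname{Im}\phi_3$ is the image of $H_q(\iota)$. ∎

**Lemma 2.2.** *Let $\phi\colon U\to V$, $\phi'\colon U'\to V'$ and $\phi''\colon U''\to V''$ be maps in $\mathsf{vect}_k$.*

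1. *If $u\colon U\to U'$ and $v\colon V\to V'$ satisfy $\phi'u=v\phi$, then*
$$-\dim\operatorname{Ker}v\le\operatorname{rank}\phi'-\operatorname{rank}\phi\le\dim\operatorname{Coker}u.$$
2. *If $(\phi',\phi,\phi'')$ is a morphism between short exact sequences $0\to U'\to U\to U''\to0$ and $0\to V'\to V\to V''\to0$, then $\operatorname{rank}\phi\ge\operatorname{rank}\phi'+\operatorname{rank}\phi''$.*

*Proof.* Part (1) is from [Tad26, Section 4]. The rank of $v\phi=\phi'u$ lies between $\operatorname{rank}\phi-\dim\operatorname{Ker}v$ and $\operatorname{rank}\phi$. It also lies between $\operatorname{rank}\phi'-\dim\operatorname{Coker}u$ and $\operatorname{rank}\phi'$.

For (2), $\operatorname{Im}\phi$ surjects onto $\operatorname{Im}\phi''$, and the kernel contains a copy of $\operatorname{Im}\phi'$. ∎

## 3. Finite range and submodularity of ranks

For a functor $V\colon\mathcal F(\mathbb R^d)\to\mathsf{vect}_k$ and distinct $x,y\notin F$, consider the Mayer–Vietoris complex
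$$0\to V(F)\to V(F^x)\oplus V(F^y)\to V(F^{xy})\to0.\tag{3.1}$$
It is the mapping cone of the morphism of two-term complexes $[V(F)\to V(F^x)]\to[V(F^y)\to V(F^{xy})]$. Hence it is exact if and only if inserting $y$ induces isomorphisms on the kernel and cokernel of the add one map at $x$.

**Definition 3.1.** The functor $\mathcal A$ has *finite range* if there is $R>0$ such that, for each relevant chain group $V$, we have $V(\emptyset)=0$ and (3.1) is exact whenever $\|x-y\|>R$.

This does not require the add one maps to be injective.

**Theorem 3.2.** *Let $\mathcal A$ be admissible at $r$ and $s$. Then the $h_i$ are translation invariant, and there are $C_0,R>0$ and $m\in\mathbb N$ such that the following hold with*
$$w_x(F)=C_0\big(1+\#(F\cap B_x(R))\big)^m.$$

1. *$\sum_i|D_xh_i|\le w_x$.*
2. *If (3.1) is exact for all relevant chain groups, then $D^2_{x,y}h_i(F)\le0$ for $i=1,2,3$.*
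3. *If $\mathcal A$ has finite range, then $h_i(\emptyset)=0$, and $h_i(F\cup F')=h_i(F)+h_i(F')$ whenever $\operatorname{dist}(F,F')>R$.*

*Proof.* The $h_i$ are isomorphism invariants of $\mathcal A(F)$, so they are translation invariant. The source and target of each $\phi_i$ are sums of relevant chain groups. Lemma 2.2(1) and admissibility give (1) at $x=0$, and hence at every $x$.

Lemma 2.2(2), applied to $\phi_i$ on (3.1), gives $h_i(F^x)+h_i(F^y)\ge h_i(F)+h_i(F^{xy})$. This is (2).

For (3), take $R$ at least as large as in Definition 3.1. Exactness of (3.1) says that the corresponding square is both a pullback and a pushout, and such squares can be pasted. Insert the points of $F$ in one direction and those of $F'$ in the other. Since $V(\emptyset)=0$, the resulting square shows that $V(F)\oplus V(F')\to V(F\cup F')$ is an isomorphism. These isomorphisms commute with the $\phi_i$. ∎

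In Sections 4 and 5 we assume the hypotheses of Theorem 1.1. Theorem 3.2(2) then gives
$$|D_x\beta(F)-D_x\beta(F')|\le D_xh(F)-D_xh(F')\quad\text{if }F\subseteq F'\text{ and }F\cap B_x(R)=F'\cap B_x(R).\tag{3.2}$$
Also $w_x(F^y)\le2^mw_x(F)$, so $|D^2_{x,y}h_i|\le Cw_x$ for all $x,y$.

## 4. A criterion for normal approximation

Put $\eta=\mathcal P\cap\Lambda_n$. Unless indicated otherwise, functionals are evaluated at $\eta$ and spatial integrals are over $\Lambda_n$. Define
$$\chi_n(\lambda)=1+\frac1n\iint\mathbb E\big[w_x^2\,|D^2_{x,y}\beta|\big]\,dx\,dy.$$
The goal of this section is the following bound.

**Proposition 4.1.** *For every $\lambda\in I$, we have $cn\le v_n\le Cn$ and*
$$cn^{-1/2}\le\mathsf K_n(\lambda)\le\mathcal E_n(\lambda)\le C\chi_n(\lambda)\,n^{-1/2}.$$

### 4.1. Probabilistic preliminaries

For $t\in[0,1]$, obtain $\mathcal P^t$ by keeping each point of $\mathcal P$ with probability $t$ and adding an independent Poisson process of intensity $(1-t)\lambda$. Put $\eta^t=\mathcal P^t\cap\Lambda_n$ and $T_tG(\eta)=\mathbb E[G(\eta^t)\mid\eta]$. The pair $(\mathcal P,\mathcal P^t)$ is exchangeable, so $T_t$ is symmetric.

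Let $G,G'$ be measurable and bounded by polynomials in $\#\eta$. We use the following standard identities [LP17, Chapters 19 and 20], with covariance extended bilinearly to complex variables:
$$\frac d{d\lambda}\mathbb EG=\int\mathbb ED_xG\,dx=\lambda^{-1}\operatorname{Cov}(G,\#\eta),\tag{4.1}$$
$$\operatorname{Cov}(G,G')=\lambda\int_0^1\!\!\int\mathbb E[D_xG\cdot T_tD_xG']\,dx\,dt,\qquad D_xT_tG=tT_tD_xG.\tag{4.2}$$

All moments of $w_x$ are bounded. Separating retained points from new ones gives
$$T_t(w_x^p)\le Cw_x^p\qquad(p=1,2).\tag{4.3}$$
In particular, (4.2) gives $v_n\le Cn$.

The probability that $\#(\mathcal P\cap B_x(R))>\log n$ decays faster than every power of $n$. In upper bounds we may therefore replace a factor $w_x$ by $C(\log n)^m$, at the cost of an error with the same decay. We call this *truncation*.

### 4.2. Isolated cells

For the rest of this section we divide $\beta$ by $\nu$, and so assume $\nu=1$.

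**Lemma 4.2.** *We have $v_n\ge cn$. Moreover, let $\eta'=\eta^t$ and $\eta''=\eta^\tau$ be conditionally independent given $\eta$, and let $x,y\in\Lambda_n$. Let $Z\in L^2$ be a function of the values of $D_x\beta$, $D_y\beta$ and $D^2_{x,y}\beta$ at $\eta,\eta',\eta''$. Then, for $|u|\le\pi$,*
$$\big|\mathbb E[e^{iu\beta(\eta'')}Z]\big|\le e^{-cnu^2}\big(\mathbb E|Z|+e^{-cn}\|Z\|_2\big).$$

*Proof.* Choose a finite set $S$ of nonzero essential values with greatest common divisor $1$. For a large closed cube $Q$, the variable $Y=\beta(\mathcal P\cap Q)$ takes each value in $S\cup\{0\}$ with probability at least $c$. Hence $\operatorname{Var}Y\ge c$ and
$$1-|\mathbb Ee^{iuY}|^2\ge c\sum_{j\in S}(1-\cos ju)\ge cu^2\qquad(|u|\le\pi).$$

Choose at least $cn$ translates $Q_l$ of $Q$ whose closed $R$-neighbourhoods $Q_l^+$ are disjoint and lie in $\Lambda_n$. Let $\mathcal J$ be the set of $l$ such that $x,y\notin Q_l^+$ and $Q_l^+\setminus Q_l$ contains no point of $\eta\cup\eta'\cup\eta''$. Restrictions of the triple $(\eta,\eta',\eta'')$ to disjoint sets are independent. So $\#\mathcal J$ is binomial, with at least $cn$ trials and success probability at least $c$. Thus $\mathbb P(\#\mathcal J<cn)\le e^{-cn}$.

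Condition on $\mathcal J$ and on the triple outside $\bigcup_{l\in\mathcal J}Q_l$. The set $\mathcal J$ does not depend on the points inside any $Q_l$. Hence the variables $\beta(\eta''\cap Q_l)$, $l\in\mathcal J$, are conditionally independent copies of $Y$. By Theorem 3.2(3), $\beta(\eta'')$ is their sum plus a known quantity. By the same additivity, the contents of these cubes cancel in all differences at $x$ and $y$, so $Z$ is known.

It follows that $v_n\ge\mathbb E\#\mathcal J\cdot\operatorname{Var}Y\ge cn$ and
$$|\mathbb E[e^{iu\beta(\eta'')}Z]|\le\mathbb E\big[|Z|e^{-cu^2\#\mathcal J}\big]\le e^{-cnu^2}\mathbb E|Z|+e^{-cn}\|Z\|_2.$$
Since $|u|\le\pi$, decreasing $c$ gives the stated form. ∎

### 4.3. Characteristic functions

Put $U=e^{iu(\beta-\mu_n)}$, $\varphi(u)=\mathbb EU$ and $\xi_{x,t}=D_x\beta\cdot T_tD_x\beta$. We have $\varphi'(u)=i\operatorname{Cov}(U,\beta)$ and $D_xU=U(e^{iuD_x\beta}-1)$. Applying (4.2) to this covariance and to $v_n$ gives
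$$\begin{aligned}\varphi'(u)+uv_n\varphi(u)={}&i\lambda\int_0^1\!\!\int\mathbb E\big[U(e^{iuD_x\beta}-1-iuD_x\beta)\,T_tD_x\beta\big]\,dx\,dt\\&-u\lambda\int_0^1\!\!\int\operatorname{Cov}(U,\xi_{x,t})\,dx\,dt.\end{aligned}\tag{4.4}$$

**Lemma 4.3.** *For $|u|\le\pi$, we have $|\varphi'(u)+uv_n\varphi(u)|\le C\chi_n\,nu^2e^{-cnu^2}$.*

*Proof.* For the first term of (4.4), apply Lemma 4.2 with $\tau=1$ and
$$Z=\big(e^{iuD_x\beta(\eta)}-1-iuD_x\beta(\eta)\big)D_x\beta(\eta').$$
Since $\|Z\|_2\le Cu^2$, that term is at most $Cnu^2e^{-cnu^2}$ in modulus.

For the second term, use (4.2) again:
$$\operatorname{Cov}(U,\xi_{x,t})=\lambda\int_0^1\!\!\int\mathbb E[D_y\xi_{x,t}\cdot T_\tau D_yU]\,dy\,d\tau.$$
By the product rule for $D_y$, the integrand equals $\mathbb E[e^{iu(\beta(\eta'')-\mu_n)}Z]$, where now
$$Z=\big(e^{iuD_y\beta(\eta'')}-1\big)\Big(D^2_{x,y}\beta(\eta)\,D_x\beta(\eta')+t\,(D_x\beta+D^2_{x,y}\beta)(\eta)\,D^2_{x,y}\beta(\eta')\Big).$$
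We have
$$|Z|\le C|u|\,w_y(\eta'')\Big(w_x(\eta')|D^2_{x,y}\beta(\eta)|+w_x(\eta)|D^2_{x,y}\beta(\eta')|\Big),$$
so $\|Z\|_2\le C|u|$.

To estimate $\mathbb E|Z|$, bound each product of two weights by the sum of their squares. Condition on $\eta$ in the first summand and on $\eta'$ in the second. The conditional expectations of the squares are $T_\tau w_y^2+T_tw_x^2$ and $T_tT_\tau w_y^2+T_tw_x^2$, respectively. By (4.3),
$$\mathbb E|Z|\le C|u|\,\mathbb E\big[(w_x^2+w_y^2)|D^2_{x,y}\beta|\big].$$
By Lemma 4.2 and the symmetry of $D^2_{x,y}$, the second term of (4.4) is at most $Cu^2e^{-cnu^2}(n\chi_n+n^2e^{-cn})$ in modulus. ∎

*Proof of Proposition 4.1.* The variance bounds were proved above. Put $\rho(u)=\varphi(u)-e^{-v_nu^2/2}$. Then
$$\rho(u)=\int_0^ue^{-v_n(u^2-z^2)/2}\big(\varphi'(z)+zv_n\varphi(z)\big)\,dz.\tag{4.5}$$
Lemma 4.3 and $cn\le v_n\le Cn$ give, for $|u|\le\pi$,
$$|\rho(u)|\le C\chi_nn|u|^3e^{-cnu^2},\qquad|\rho'(u)|\le C\chi_nnu^2(1+nu^2)e^{-cnu^2}.$$

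By Poisson summation,
$$\sum_je_n(j)e^{iu(j-\mu_n)}=\rho(u)-\sum_{l\ne0}e^{2\pi il\mu_n}e^{-v_n(u+2\pi l)^2/2}.$$
The last sum and its derivative are $O(e^{-cn})$ on $[-\pi,\pi]$. Fourier inversion gives $\sup_j|e_n(j)|\le C\chi_n/n$. Parseval's identity, applied to the left side and its derivative, gives
$$\sum_j\Big(1+\frac{(j-\mu_n)^2}n\Big)e_n(j)^2\le C\chi_n^2n^{-3/2}.$$
Since $\sum_j(1+(j-\mu_n)^2/n)^{-1}\le C\sqrt n$, the Cauchy–Schwarz inequality yields $\sum_j|e_n(j)|\le C\chi_nn^{-1/2}$.

The density of $\mathcal N(\mu_n,v_n)$ is unimodal with maximum $O(n^{-1/2})$. Its sum over the integers in a half-line therefore differs from its integral by $O(n^{-1/2})$. This gives the upper bound on $\mathsf K_n$, and hence on $\mathcal E_n$.

Finally, the distribution function of $X_n$ is constant on $[\lfloor\mu_n\rfloor,\lfloor\mu_n\rfloor+1)$, while that of $\mathcal N(\mu_n,v_n)$ increases there by at least $cn^{-1/2}$. This gives the lower bound. ∎

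## 5. Berry–Esseen theorems for functors of finite range

Let $\Lambda_n^\circ=\{x:B_x(R)\subseteq\Lambda_n\}$. We use repeatedly that the proportion of $x\in\Lambda_n$ with $B_x(\ell)\not\subseteq\Lambda_n$ is at most $C\ell n^{-1/d}$.

### 5.1. Second differences

**Proposition 5.1.** *We have $\int_a^b\chi_n\,d\lambda\le C$. Moreover, for every $\lambda\in I$,*
$$\sum_{j:\,2^j\ge n_0}\ \sup_{2^j\le n\le2^{j+1}}\frac{\chi_n(\lambda)^2}n\le C.$$

*Proof.* Put $G_x=w_x^2D_xh$. If $\|x-y\|>R$, inserting $y$ does not change $w_x$, so (3.2) gives $w_x^2|D^2_{x,y}\beta|\le-D_yG_x$. If $\|x-y\|\le R$, both sides have bounded expectation. By (4.1),
$$\chi_n(\lambda)\le C-\frac1n\int\frac d{d\lambda}\mathbb EG_x\,dx=C-\frac1{\lambda n}\int\operatorname{Cov}(G_x,\#\eta)\,dx.\tag{5.1}$$
Since $|\mathbb EG_x|\le C$, integrating in $\lambda$ proves the first claim.

For the second, put $G_x^l=G_x(\mathcal P\cap B_x(2^lR))$ and $a_l=\|G_0^l-G_0^{l+1}\|_2$ for $l\ge0$. By (3.2), $G_0^l$ is nonincreasing in $l$, and $|G_0^l|\le w_0(\mathcal P)^3$. Hence $\sum_la_l^2\le C$.

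Let $J$ be least with $2^JR\ge\operatorname{diam}\Lambda_n$. For $x\in\Lambda_n^\circ$, let $i=i(x)$ be greatest with $B_x(2^iR)\subseteq\Lambda_n$. Then $G_x^J\le G_x(\eta)\le G_x^i$, and
$$G_x(\eta)=G_x^0+\sum_{l<i}(G_x^{l+1}-G_x^l)+(G_x(\eta)-G_x^i).$$
A variable $Y$ determined by $\mathcal P\cap B$, with $B\subseteq\Lambda_n$, satisfies $|\operatorname{Cov}(Y,\#\eta)|\le(\lambda|B|)^{1/2}\|Y\|_2$. Therefore
$$|\operatorname{Cov}(G_x,\#\eta)|\le C+C\sum_{l<i}2^{ld/2}a_l+C\sqrt n\sum_{i\le l<J}a_l.$$
The proportion of $x$ with $i(x)\le l$ is at most $C2^{l-J}$. Points outside $\Lambda_n^\circ$ have proportion at most $C2^{-J}$ and covariance $O(\sqrt n)$. Since $n\asymp2^{Jd}$, (5.1) gives
$$\frac{\chi_n}{\sqrt n}\le C2^{-J/2}+C\sum_{l<J}2^{(l-J)/2}a_l.$$
By Young's convolution inequality, the squares of the right side have bounded sum over $J$. Each $J$ arises from boundedly many dyadic ranges of $n$. ∎

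### 5.2. Boundary effects and the variance

By (3.2), the limits
$$\Gamma_x=\lim_{\ell\to\infty}D_xh(\mathcal P\cap B_x(\ell)),\qquad\Delta_x=\lim_{\ell\to\infty}D_x\beta(\mathcal P\cap B_x(\ell))$$
exist, and
$$|D_x\beta(\eta)-\Delta_x|\le D_xh(\eta)-\Gamma_x\le2w_x\qquad(x\in\Lambda_n^\circ).\tag{5.2}$$
Define $f(\lambda)=\mathbb E\Gamma_0$ and
$$f_n(\lambda)=\frac1n\int\mathbb ED_xh\,dx,\qquad\psi_n(\lambda)=\frac1n\int_{\Lambda_n^\circ}\mathbb E[D_xh-\Gamma_x]\,dx\ge0,$$
$$\sigma^2(\lambda)=\lambda\int_0^1\mathbb E[\Delta_0(\mathcal P)\Delta_0(\mathcal P^t)]\,dt.$$
Stationarity gives
$$f_n=f+\psi_n+O(n^{-1/d}).\tag{5.3}$$

**Lemma 5.2.** *The following hold.*

1. *$\psi_n(\lambda)\to0$ for every $\lambda$.*
2. *$|v_n/n-\sigma^2|\le Cn^{-1/d}+C\min\{\psi_n^{1/2},(\log n)^m\psi_n\}$.*
3. *$\psi_n\le2^d\psi_N+CN^{-1/d}$ for $N\le n\le2N$.*
4. *$\int_I\psi_n\,d\lambda\le Cn^{-1/d}$.*

*Proof.* (1) If $\ell\ge R$ and $B_x(\ell)\subseteq\Lambda_n$, the integrand defining $\psi_n$ is at most $\mathbb E[D_0h(\mathcal P\cap B_0(\ell))-\Gamma_0]$. This tends to $0$ as $\ell\to\infty$ by dominated convergence. For fixed $\ell$, the remaining $x$ have vanishing proportion.

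(2) Express $v_n$ by (4.2), and for $x\in\Lambda_n^\circ$ replace each of the two factors $D_x\beta$ by $\Delta_x$. Exchangeability, (4.3) and (5.2) give
$$|v_n/n-\sigma^2|\le Cn^{-1/d}+\frac Cn\int_{\Lambda_n^\circ}\mathbb E[w_x(D_xh-\Gamma_x)]\,dx.$$
The two bounds follow by Cauchy–Schwarz and by truncation.

(3) Cover $\Lambda_n$ by $2^d$ translates of $\Lambda_N$ contained in it. If $B_x(R)$ lies in such a translate $\Lambda'$, then $D_xh(\eta)\le D_xh(\mathcal P\cap\Lambda')$ by (3.2). The remaining $x$ have proportion $O(N^{-1/d})$.

(4) Let $A\subseteq B$ be bounded Borel sets. Insert the points of $\mathcal P\cap(B\setminus A)$ one at a time. Theorem 3.2(1) and the Mecke formula give
$$|\mathbb Eh(\mathcal P\cap B)-\mathbb Eh(\mathcal P\cap A)|\le C|B\setminus A|.$$
Put $M_n(\lambda)=\mathbb Eh(\eta)/n$, so that $M_n'=f_n$. Tile $\Lambda_{l^dn}$ by $l^d$ translates of $\Lambda_n$. By Theorem 3.2(3), $h$ is additive over the corresponding translates of $\Lambda_n^\circ$. Hence $|M_{l^dn}-M_n|\le Cn^{-1/d}$, uniformly in $l$.

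Evaluating at the endpoints of $I$ gives $|\int_I(f_n-f_{l^dn})\,d\lambda|\le Cn^{-1/d}$. By (1) and (5.3), $f_{l^dn}\to f$ boundedly as $l\to\infty$. Another use of (5.3) finishes the proof. ∎

*Proof of Theorem 1.1.* The estimates for $\mathsf K_n$ and $\mathcal E_n$ follow from Propositions 4.1 and 5.1. Lemma 5.2(1) and (2) give $v_n/n\to\sigma^2$, and $\sigma^2\ge c$ by Proposition 4.1. ∎

### 5.3. Rates at a fixed intensity

Set
$$S_n=-\frac1n\iint_{\|x-y\|>R}D^2_{x,y}h\,dx\,dy\ge0,\qquad s_n(\lambda)=\mathbb ES_n.$$
By (4.1), $f_n'=-s_n+O(1)$. We may thus fix $C_1$ such that $\tilde f_n(\lambda)=f_n(\lambda)-C_1\lambda$ is nonincreasing on $I$ for all large $n$. Its limit $\tilde f(\lambda)=f(\lambda)-C_1\lambda$ is also nonincreasing.

For large $j$, put $N=2^j$, $\varepsilon=\varepsilon_j=N^{-1/d_*}$, and
$$\omega_j(\lambda)=\psi_N(\lambda)+\tilde f(\lambda)-\tilde f(\lambda+\varepsilon)+\varepsilon.$$

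**Lemma 5.3.** *For $\lambda\in[a,b]$ and $2^j\le n\le2^{j+1}$,*
$$\mathcal E_n(\lambda)+|v_n/n-\sigma^2(\lambda)|\le Cj^{2m+1}\omega_j(\lambda).$$

*Proof.* The variance term is covered by Lemma 5.2(2) and (3). By (3.2) and truncation, $\chi_n\le C(\log n)^{2m}(1+s_n)$. By Proposition 4.1, it suffices to prove $1+s_n(\lambda)\le C\sqrt n(\log n)\,\omega_j(\lambda)$.

Let $\delta=1/(\sqrt n\log n)\le\varepsilon$, and let $\lambda'=(1+\theta)\lambda\in[\lambda,\lambda+\delta]$. The log-likelihood ratio of $\eta$ at intensity $\lambda'$ against $\lambda$ is
$$\#\eta\,\log(1+\theta)-\theta\lambda n\ge\theta(\#\eta-\lambda n)-\theta^2\#\eta/2.$$
This is at least $-C$ on the event $|\#\eta-\lambda n|\le\sqrt n\log n$. At intensity $\lambda$, the complement has probability at most $e^{-c(\log n)^2}$. Since $S_n\ge0$ and $\|S_n\|_2\le Cn$, we obtain $s_n(\lambda)\le Cs_n(\lambda')+C$.

Average over $\lambda'$ and enlarge the range of integration:
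$$1+s_n(\lambda)\le C+\frac C\delta\int_\lambda^{\lambda+\varepsilon}s_n(z)\,dz\le\frac C\delta\big(f_n(\lambda)-f_n(\lambda+\varepsilon)+C\varepsilon\big).$$
By (5.3), $\psi_n\ge0$ and Lemma 5.2(3), the last bracket is at most $C\omega_j(\lambda)$. ∎

*Proof of Theorem 1.2.* It suffices to consider $\lambda\in[a,b]$. Since $\sigma^2\ge c$, the third term of (1.1) is at most $\mathsf K_n+C|v_n/n-\sigma^2|$.

Cover $[a,b]$ by the $O(1/\varepsilon)$ intervals $I_l=[a+l\varepsilon,a+(l+1)\varepsilon]$, $0\le l\le(b-a)/\varepsilon$. By (5.3), $\omega_j(\lambda)\le\tilde f_N(\lambda)-\tilde f(\lambda+\varepsilon)+C\varepsilon$. Monotonicity gives
$$0\le\sup_{I_l}\omega_j\le\frac1\varepsilon\int_{I_{l-1}}\big(\tilde f_N(z)-\tilde f(z+3\varepsilon)\big)\,dz+C\varepsilon.$$
Sum over $l$. Lemma 5.2(4) and (5.3) give $\int_I|\tilde f_N-\tilde f|\le C\varepsilon$. Since $\tilde f$ is bounded, the integral of $\tilde f(z)-\tilde f(z+3\varepsilon)$ over the union of these intervals is $O(\varepsilon)$. Therefore
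$$\sum_l\sup_{I_l}\omega_j\le C.$$

Fix $\gamma'>\gamma$. The set $E_j=\{\lambda\in[a,b]:\omega_j(\lambda)>\varepsilon_j^{\gamma'}\}$ is covered by at most $C\varepsilon_j^{-\gamma'}$ intervals of length $\varepsilon_j$. Since $\sum_j\varepsilon_j^{\alpha-\gamma'}<\infty$ for every $\alpha>\gamma'$, the set $\limsup_jE_j$ has Hausdorff dimension at most $\gamma'$. Outside this set, Lemma 5.3 gives (1.1). Now let $\gamma'\downarrow\gamma$. ∎

## 6. Applications to persistent Betti numbers

### 6.1. Functors of finite range

The following functors are proved admissible in [Tad26, Section 6]. All are taken to be zero at negative scale.

**(a) Filtrations of simplicial complexes.** These are the chains of $\{\sigma\subseteq F:\kappa(\sigma)\le t\}$. Here $\kappa$ is measurable, monotone, translation invariant and zero on singletons. For each finite $t$, sets with $\kappa(\sigma)\le t$ are required to have uniformly bounded diameter. The Čech and Vietoris–Rips filtrations are of this form.

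**(b) $\ell_p$-Vietoris–Rips chains.** For a metric space $X$, the complex $C^p_{\le\alpha}(X)$ is generated by tuples $(x_0,\dots,x_j)$ with distinct consecutive entries and weight at most $\alpha$. The weight is the largest $\ell_p$-norm of the successive distances along a subsequence. Here $X$ is $F$ with the Euclidean metric.

**(c) Geometric graphs.** These are the complexes $C^p_{\le\alpha}(G(F,t))$, filtered by $\alpha$ or by $t$. The graph $G(F,t)$ joins points at distance at most $t$ and carries its path metric. The case $p=1$ gives blurred magnitude homology.

**(d) Relative complexes.** These are the quotients $C^p_{\le\alpha}(G(F,t))/C^p_{\le\alpha'}(G(F,t))$ with $0\le\alpha'\le\alpha$, filtered by $t$. Taking $p=1$ and consecutive integers $\alpha',\alpha$ gives persistent magnitude homology.

In each case the matrices $\phi_i(F)$ are determined, for given $\#F$, by finitely many Borel conditions. Hence the $h_i$ are measurable.

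**Lemma 6.1.** *Let $V=\bigoplus_\sigma V_\sigma$ as functors. Suppose that each $\sigma$ has a set $B_\sigma$ of diameter at most $R$ such that $V_\sigma(F)\to V_\sigma(F^y)$ is an isomorphism for all $F$ and all $y\notin B_\sigma$. Then (3.1) is exact for $\|x-y\|>R$.*

*Proof.* For each $\sigma$, one of $x,y$ lies outside $B_\sigma$. Two parallel sides of the square for $V_\sigma$ are then isomorphisms. ∎

**Proposition 6.2.** *The functors (a)–(d) have finite range. Hence Theorems 1.1 and 1.2 apply to them whenever $\beta$ is nontrivial.*

*Proof.* All chain groups vanish at $\emptyset$. Decompose them according to their generators $\sigma$. In (a) and (b), let $B_\sigma$ be the vertex set of $\sigma$.

In (c), suppose that $\sigma=(x_0,\dots,x_j)$ is a generator for $F$. Its vertices are at mutual graph distance at most $\alpha$, so shortest paths between them stay in $B_\sigma=B_{x_0}(2\alpha t)$. Thus $\sigma$ is a generator for $F\cap B_\sigma$. The converse holds because adding points cannot increase graph distances.

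In (d), the same ball works for both complexes, and hence for each summand of their quotient. Lemma 6.1 applies in every case. ∎

**Corollary 6.3.** *Consider the Čech or Vietoris–Rips filtration, the functor (b), or the functors (c) and (d) filtered by $t$. Suppose that $\beta_q^{r,s}$ is nontrivial, and let $0<\gamma<1$. At unit intensity, (1.1) holds for $\beta_q^{\theta r,\theta s}$ for all $\theta>0$ outside a set of Hausdorff dimension at most $\gamma$.*

*Proof.* We have $\beta_q^{\theta r,\theta s}(\theta F)=\beta_q^{r,s}(F)$. So $\beta_q^{\theta r,\theta s}(\mathcal P_1\cap\Lambda_n)$ has the law of $\beta_q^{r,s}(\mathcal P_{\theta^d}\cap\Lambda_{n/\theta^d})$. The map $\theta\mapsto\theta^d$ preserves Hausdorff dimension on $(0,\infty)$. ∎

### 6.2. Optimality

**Proposition 6.4.** *Let $\beta$ be the magnitude Betti number of $G(F,t)$ in bidegree $(1,1)$, with $t>0$. For every $\lambda>0$ and all large $n$, the third term of (1.1) is at least $cn^{-1/d_*}$.*

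*Proof.* For $d\le2$, the lattice argument in Proposition 4.1 applies. Let $d\ge3$. Here $\beta$ is twice the number of edges, so $D^2_{x,y}\beta=0$ for $\|x-y\|>t$. Thus $\chi_n\le C$ and $\mathsf K_n\le Cn^{-1/2}$.

With $g(x)=|B_x(t)\cap\Lambda_n|$, the Mecke formula gives
$$v_n=\int\big(4\lambda^3g(x)^2+2\lambda^2g(x)\big)\,dx.$$
The integrand equals $\sigma^2$ away from the boundary and never exceeds it. Within distance $t/2$ of the boundary it is at most $\sigma^2-c$. Hence $\sigma^2-v_n/n\ge cn^{-1/d}$, and so $d_K(\mathcal N(0,v_n/n),\mathcal N(0,\sigma^2))\ge cn^{-1/d}$. The triangle inequality finishes the proof. ∎

## Appendix A. Admissible functors without finite range

Here we assume only that $\mathcal A$ is admissible at $r$ and $s$. For locally finite $P$, let $\mathfrak r(P)$ be the least integer $\ell\ge0$ such that $F_0=P\cap B_0(\ell)$ satisfies condition (2) of admissibility for all relevant chain groups. It is always finite. Assume that it is measurable, and put
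$$\vartheta(\ell)=\int_a^b\mathbb P(\mathfrak r(\mathcal P_\lambda)>\ell)\,d\lambda.$$
Then $\vartheta(\ell)\to0$ as $\ell\to\infty$. Take $R$, $m$ and $w_x$ from Theorem 3.2.

**Theorem A.1.** *For every $\alpha>0$ there is $C$ such that, for all large $n$ and all $\ell\ge\max(R,1)$,*
$$\int_a^b\mathbf 1\{v_n\ge\alpha n\}\,\mathsf K_n(\lambda)^2\,d\lambda\le C\,\frac{\ell^d(\log n)^{2m}}{\sqrt n}+C\big(\ell n^{-1/d}+\vartheta(\ell)\big)^{1/2}.$$

With $\ell=n^{1/(4d)}$ the right side tends to zero, and it does so polynomially if $\vartheta$ decays polynomially.

*Proof.* Let $J_x(F)$ be the indicator that each $D_xh_i$ is nonincreasing on the family $\{F':F\cap B_x(\ell)\subseteq F'\subseteq F\}$. By Theorem 3.2(2) and translation invariance, $J_x(\eta)=1$ when $B_x(\ell)\subseteq\Lambda_n$ and $\mathfrak r(\mathcal P-x)\le\ell$. Hence $p_n(\lambda)=n^{-1}\int\mathbb P(J_x=0)\,dx$ satisfies
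$$\int_a^bp_n\,d\lambda\le C\ell n^{-1/d}+\vartheta(\ell).\tag{A.1}$$

Put $A_x=J_xD_x\beta$ and $Y_x=J_x(D_xh+2w_x)$. Let $y\notin B_x(\ell)$. Then $J_x(F^y)\le J_x(F)$, and we claim that $|D_yA_x|\le-D_yY_x$. If both indicators equal $1$, this follows from $D^2_{x,y}h_i\le0$. If only $J_x(F)$ equals $1$, then $|D_yA_x|\le w_x\le Y_x(F)$. Otherwise both sides vanish.

Integrating (4.1) as in Proposition 5.1, we find that $\tilde\chi_n=1+n^{-1}\iint\mathbb E|D_yA_x|\,dx\,dy$ satisfies
$$\int_a^b\tilde\chi_n\,d\lambda\le C\ell^d.\tag{A.2}$$

Identity (4.4) holds for all real $u$ without finite range, and its first term is $O(nu^2)$. In its second term, replace $\xi_{x,t}$ by $\tilde\xi_{x,t}=A_x\,T_tA_x$. Symmetry of $T_t$, (4.3) and Cauchy–Schwarz give $\mathbb E|\xi_{x,t}-\tilde\xi_{x,t}|\le C\,\mathbb P(J_x=0)^{1/2}$.

Next, $|D_yU|\le|u|w_y$ and $|D_y\tilde\xi_{x,t}|\le Cw_x(|D_yA_x|+T_t|D_yA_x|)$. So (4.2) and (4.3) give
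$$|\operatorname{Cov}(U,\tilde\xi_{x,t})|\le C|u|\int\mathbb E\big[(w_x^2+w_y^2)|D_yA_x|\big]\,dy.$$
After truncation,
$$|\varphi'(u)+uv_n\varphi(u)|\le Cnu^2(\log n)^{2m}\tilde\chi_n+Cn|u|\,p_n^{1/2}.$$

Suppose that $v_n\ge\alpha n$. For $u\ge0$ we have $\int_0^une^{-v_n(u^2-z^2)/2}z\,dz\le C\min(1,nu^2)$. Thus (4.5) yields
$$|\rho(u)|\le C\delta\sqrt n\,|u|,\qquad\delta:=(\log n)^{2m}\tilde\chi_nn^{-1/2}+p_n^{1/2}.$$
Esseen's smoothing inequality [Fel71, XVI.3] states that, for every $L>0$,
$$\mathsf K_n\le C\int_0^L\frac{|\rho(u)|}u\,du+\frac C{L\sqrt{v_n}}.$$
Taking $L=(\delta n)^{-1/2}$ gives $\mathsf K_n^2\le C\delta$. Integrate in $\lambda$ and apply (A.1), (A.2) and Jensen's inequality. ∎
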